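\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\sign}{\operatorname{sign}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\tZ}{\widetilde{Z}^{DD}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{A short proof of double-dimer condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jenne proved that the partition functions of tripartite double-dimer configurations on a planar bipartite graph satisfy an analogue of Kuo's condensation recurrence. We give a short, self-contained proof. Up to explicit signs, these partition functions are the coefficients of a product of two rescaled copies of the dimer generating function in an exterior algebra. Kuo-type identities hold for each factor, and the Leibniz rule passes them to the product. The proof uses no Kasteleyn matrices, groves, determinants or division. Jenne's determinant formula and her formula for general pairing probabilities follow as corollaries.
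\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G=(V_1,V_2,E)$ is a finite bipartite graph with real edge weights and $|V_1|=|V_2|$. Vertices in $V_1$ are \emph{black} and vertices in $V_2$ are \emph{white}. The graph is drawn without crossings in a closed disc, and a set $\N=\{1,\dots,2n\}$ of vertices, the \emph{nodes}, lies on the boundary circle in counterclockwise order. The black and white nodes may be arranged in any way.

For $A\subseteq\N$, a \emph{double-dimer configuration} on $(G,A)$ is a multiset of edges in which the vertices of $A$ have degree one and all other vertices have degree two. Its components are doubled edges, cycles (called \emph{loops}), and paths that pair up the elements of $A$. Because the paths are disjoint, this pairing is \emph{planar}: it has no \emph{crossing}, that is, no two pairs $\{a,c\},\{b,d\}$ with $a<b<c<d$. The weight of the configuration is $2^{\#\text{loops}}$ times the product of its edge weights. We write $Z^{DD}_\pi(G,A)$ for the total weight of the configurations with pairing $\pi$.

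The recurrence we study is modeled on one for \emph{dimer configurations}, or perfect matchings. Write $Z^D(G)$ for their total weight, and abbreviate $G-\{x,y\}$ to $G-xy$, and similarly for other deletions.

\begin{thm}[{Kuo \cite{Kuo}}]
If $x,y,w,v$ are nodes in cyclic order, with $x,w$ black and $y,v$ white, then
\[
Z^D(G)\,Z^D(G-xywv)=Z^D(G-xy)\,Z^D(G-wv)+Z^D(G-xv)\,Z^D(G-yw).
\]
\end{thm}

Now split $\N$ into three circularly contiguous, possibly empty, sets, and give them the \emph{RGB colors} red, green and blue. A set $A\subseteq\N$ has at most one planar pairing in which no pair has two nodes of the same RGB color. Indeed, the color counts determine the number of pairs of each type, and planarity forces the pairs of one type to be nested around the place where their two colors meet. This \emph{tripartite pairing} $\sigma_A$ exists when $|A|$ is even and the three color counts of $A$ satisfy the triangle inequality. Put
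\[
Z^{DD}(A)=Z^{DD}_{\sigma_A}(G,A),
\]
with the value $0$ if $\sigma_A$ does not exist. Our purpose is to give a short proof of the following theorem and of its signed form, Theorem~\ref{thm:signed} below.

\begin{thm}[{Jenne \cite[Theorem 1.0.2]{Jenne}}]\label{thm:positive}
Let $x,y,w,v$ be nodes in cyclic order, with $x,w$ black and $y,v$ white. If all three RGB colors occur among them, then
\[
Z^{DD}(\N)\,Z^{DD}(\N-xywv)=Z^{DD}(\N-xy)\,Z^{DD}(\N-wv)+Z^{DD}(\N-xv)\,Z^{DD}(\N-yw).
\]
\end{thm}

\subsection{Applications}

Jenne, Webb and Young \cite{JWY} used double-dimer condensation to prove the correspondence between the Donaldson--Thomas and Pandharipande--Thomas topological vertices. Benko and Young \cite{BY} used it to enumerate the double-box configurations of rank two Donaldson--Thomas theory. The proof below supplies the recurrence needed in both works.

\subsection{Proof of Theorem~\ref{thm:positive}}

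\subsubsection{Background}
For nodes that alternate between black and white, Kenyon and Wilson expressed pairing probabilities as polynomials in ratios of dimer partition functions \cite{KW1}, and showed that the tripartite polynomial is a determinant \cite{KW2}. Removing nodes destroys the alternation, so Jenne \cite{Jenne} extended both results to arbitrary arrangements before applying the Desnanot--Jacobi identity. Her argument uses Kasteleyn matrices, the invertibility of the meander matrix, and Kenyon and Wilson's transformation rule and Pfaffian formula for groves. Most of its length goes into comparing the signs that these ingredients produce. It is the only earlier proof we know.

\subsubsection{Example}
Take four nodes, with $1,3$ black and $2,4$ white. Superimposing two dimer configurations gives
\begin{align*}
Z^D(G)\,Z^D(G-1234)&=Z^{DD}_{12|34}(G,\N)+Z^{DD}_{14|23}(G,\N),\\
Z^D(G-23)\,Z^D(G-14)&=Z^{DD}_{14|23}(G,\N).
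\end{align*}
If $1$ is red, $2,3$ are green and $4$ is blue, then $Z^{DD}(\N)$ is the difference of these two products. Introduce anticommuting variables $\theta_i$, let $\theta_S$ be the increasing product of the $\theta_i$ with $i\in S$, and set
\begin{equation}\label{eq:fG}
f_G=\sum_{S\subseteq\N}Z^D(G-S)\,\theta_S.
\end{equation}
Then the difference is the coefficient of $\theta_1\theta_2\theta_3\theta_4$ in $f_G(0,\theta_2,-\theta_3,0)\,f_G(\theta_1,\theta_2,\theta_3,\theta_4)$.

\subsubsection{Our approach}
We show that this happens in general: a single product of two rescaled copies of $f_G$ has the numbers $\pm Z^{DD}(A)$, for all $A\subseteq\N$, as its coefficients. The coefficients of $f_G$ satisfy quadratic relations of Kuo's type, known as the \emph{matchgate identities} \cite{Valiant,CG}. These identities survive rescaling and multiplication, and the recurrence is one of them.

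The tools are not new, although we prove everything we use. Exchanging edges along a path is the method of Kuo \cite{Kuo}; see also Fulmek \cite{Fulmek}. The differential form of the matchgate identities, together with the use of the Leibniz rule on it, is due to Bravyi \cite{Bravyi}. The expansion of a product of two dimer partition functions appears in \cite{KW1,Lam,Jenne}, and has a forerunner in the Temperley--Lieb immanants of Rhoades and Skandera \cite{RS}. Weighting double-dimer configurations by $\mathrm{SL}_2$ invariants is an idea we take from Kenyon \cite{Kenyon} and from Fraser, Lam and Le \cite{FLL}. Our contribution is to combine these tools, by means of Lemma~\ref{lem:product} and a choice of one direction in the plane for each RGB color.

\subsection{Organization of paper}

Let $\pi$ be a planar pairing of a set $A\subseteq\N$ of size $2k$. An even number of elements of $A$ lie between any two paired nodes. So after $A$ is relabeled $1,\dots,2k$ in increasing order, $\pi$ pairs odd labels with even labels. As in \cite{Jenne}, let $\sign_{OE}(\pi)$ be the sign of the permutation $\bigl(\frac{\pi(1)}2,\frac{\pi(3)}2,\dots,\frac{\pi(2k-1)}2\bigr)$.

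Attach an arbitrary vector $(p_i,q_i)\in\mathbb R^2$ to each node $i$. For an unordered pair $\{i,j\}$ with $i<j$ write $\br{ij}=\br{ji}=p_iq_j-p_jq_i$, and let $\br\pi$ be the product of these brackets over the pairs of a pairing $\pi$. Define
\[
\Phi(A)=\sum_{\text{planar pairings $\pi$ of $A$}}\sign_{OE}(\pi)\,\br\pi\,Z^{DD}_\pi(G,A).
\]
Finally, let $\prec$ be the order on $\N$ that lists the black nodes in increasing order and then the white nodes in decreasing order. We write $\sd$ for symmetric difference. Section~\ref{sec:two} proves the following.

\begin{thm}\label{thm:Phi}
Let $P,Q\subseteq\N$ have odd size, and let $P\sd Q=\{i_1\prec\dots\prec i_m\}$. Then
\[
\sum_{r=1}^m(-1)^r\,\Phi(P\sd\{i_r\})\,\Phi(Q\sd\{i_r\})=0.
\]
\end{thm}

In Section~\ref{sec:three} we specialize the vectors to obtain the main result of \cite{Jenne}, and deduce Theorem~\ref{thm:positive} from it. Put $\tZ(A)=\sign_{OE}(\sigma_A)Z^{DD}(A)$, again with the value $0$ if $\sigma_A$ does not exist.

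\begin{thm}[{Jenne \cite[Theorem 1.3.3]{Jenne}}]\label{thm:signed}
For any two black nodes $x<w$ and any two white nodes $y<v$,
\[
\tZ(\N)\,\tZ(\N-xywv)=\tZ(\N-xy)\,\tZ(\N-wv)-\tZ(\N-xv)\,\tZ(\N-yw).
\]
\end{thm}

\begin{rem}
The inequalities $x<w$ and $y<v$ only fix the names of the four nodes. They are not displayed in \cite{Jenne}, but such a convention is necessary, since interchanging $y$ and $v$ negates the right side and fixes the left. We do not assume that $Z^D(G)\neq0$ or that the six tripartite pairings exist, and these degenerate cases need no separate treatment.
\end{rem}

Section~\ref{sec:four}, which is not needed for the recurrence, recovers the other two theorems of \cite{Jenne}.

\section{Proof of Theorem~\ref{thm:Phi}}\label{sec:two}

\subsection{The matchgate identities}

We work in the real exterior algebra generated by $\theta_i$ and $\theta_i'$ for $i\in\N$. Call $f=\sum_Sf(S)\theta_S$ \emph{even} if $f(S)=0$ whenever $|S|$ is odd. Even elements are central. Let $f'$ be the result of replacing every $\theta_i$ in $f$ by $\theta_i'$.

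A linear map on the span of the generators extends uniquely to a derivation, that is, a linear map with $D(gh)=D(g)h+gD(h)$. Let $D$ be the derivation given by
\[
D\theta_i=\theta_i',\qquad D\theta_i'=-\theta_i .
\]

\begin{defn}
A \emph{matchgate} is an even element $f$ in the unprimed variables such that $D(ff')=0$.
\end{defn}

The definition does not refer to an order on $\N$. The next lemma, a version of \cite[Lemma 1]{Bravyi}, spells it out in any order we like.

\begin{lemma}\label{lem:identities}
Fix any total order on $\N$. Let $f$ be even, and let $f(S)$ be its coefficients when the monomials are written in that order. Then $f$ is a matchgate if and only if
\begin{equation}\label{eq:mgi}
\sum_{r=1}^m(-1)^rf(P\sd\{i_r\})\,f(Q\sd\{i_r\})=0
\end{equation}
for all $P,Q\subseteq\N$ of odd size, where $i_1,\dots,i_m$ lists $P\sd Q$ in that order.
\end{lemma}

\begin{proof}
In this proof all monomials are written in the chosen order. We have $ff'=\sum f(S)f(T)\theta_S\theta_T'$, with $|S|$ and $|T|$ even. The derivation changes one letter of $\theta_S\theta'_T$ at a time, and the result is zero unless the index of that letter lies in $S\sd T$. So $D(ff')$ involves only monomials $\theta_P\theta_Q'$ with $|P|$ and $|Q|$ odd, and such a monomial arises once for each $i=i_r$, from $S=P\sd\{i\}$ and $T=Q\sd\{i\}$.

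Let $\lambda$ and $\mu$ count the elements of $P$ and of $Q$ that precede $i$. Then $\lambda+\mu\equiv r-1\pmod 2$. If $i\in Q$, the letter $\theta_i$ becomes $\theta_i'$ and must move right past $(|P|-\lambda)+\mu$ letters. If $i\in P$, the letter $\theta'_i$ becomes $-\theta_i$ and must move left past $\mu+(|P|-1-\lambda)$ letters. In both cases the sign is $(-1)^r$. Hence the left side of \eqref{eq:mgi} is the coefficient of $\theta_P\theta'_Q$ in $D(ff')$.
\end{proof}

For $c\in\mathbb R^{\N}$, write $f(c\theta)$ for the result of substituting $c_i\theta_i$ for each $\theta_i$.

\begin{lemma}\label{lem:closure}
If $f$ and $g$ are matchgates, then so are $f(c\theta)$ and $fg$.
\end{lemma}

\begin{proof}
The substitution $\theta_i\mapsto c_i\theta_i$, $\theta'_i\mapsto c_i\theta'_i$ is an algebra homomorphism that commutes with $D$. This proves the first claim. For the second, $(fg)(fg)'=(ff')(gg')$ because even elements are central, and $D$ kills this product by the Leibniz rule.
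\end{proof}

\subsection{Superimposing dimer configurations}

Both lemmas of this subsection are standard; compare \cite{Kuo,Fulmek,CG} for the first and \cite[Section 3]{Lam} for the second.

\begin{lemma}\label{lem:dimer}
The element $f_G$ of \eqref{eq:fG} is a matchgate.
\end{lemma}

\begin{proof}
It is even because $G$ has an even number of vertices. We check \eqref{eq:mgi} in the usual order on $\N$. The left side is a signed, weighted sum over triples $(r,M,M')$, where $M$ and $M'$ are dimer configurations of $G-(P\sd\{i_r\})$ and $G-(Q\sd\{i_r\})$. The vertices of degree one in the multiset $M\cup M'$ are exactly $i_1,\dots,i_m$, so its paths form a planar pairing of these nodes. In particular, the path from $i_r$ ends at some $i_s$ with $r-s$ odd.

Exchange the edges of $M$ and $M'$ along this path. In each of the two matchings this changes whether $i_r$ and $i_s$ are covered, and affects the coverage of no other vertex. We obtain dimer configurations of $G-(P\sd\{i_s\})$ and $G-(Q\sd\{i_s\})$, and so a triple with first entry $s$. This is a weight-preserving, sign-reversing involution on the triples.
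\end{proof}

For $A\subseteq\N$, let $A_\bullet$ be the set of black nodes in $A$.

\begin{lemma}\label{lem:super}
Let $S\subseteq A\subseteq\N$ and $U=S\sd A_\bullet$. Then
\[
Z^D(G-S)\,Z^D(G-(A\setminus S))=\sum_\pi Z^{DD}_\pi(G,A),
\]
where $\pi$ runs over the planar pairings of $A$ in which every pair has exactly one element in $U$.
\end{lemma}

\begin{proof}
Take dimer configurations $M$ of $G-S$ and $M'$ of $G-(A\setminus S)$. Direct the edges of $M$ from black to white and those of $M'$ from white to black. Their union is a double-dimer configuration on $(G,A)$ in which each vertex outside $A$ has one incoming and one outgoing edge. The edge at a node of $A$ is outgoing exactly when the node is black and not in $S$, or white and in $S$; that is, when the node is in $U$. So every path runs from $U$ to $A\setminus U$.

Conversely, take a configuration in which every path has one end in $U$. Direct each path away from that end, the two copies of each doubled edge oppositely, and each loop in either of its two directions. The black-to-white and white-to-black edges then form a pair $(M,M')$ as above. Thus the configuration comes from exactly $2^{\#\text{loops}}$ pairs.
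\end{proof}

\subsection{The product formula}

Call a set of nodes \emph{balanced} if it has equally many black and white nodes. Since $|V_1|=|V_2|$, counting edge ends of each color shows that $Z^D(G-A)$ and $\Phi(A)$ vanish unless $A$ is balanced.

Let $\Theta_A$ be the product of the $\theta_i$, $i\in A$, taken in the order $\prec$. The notation $\theta_A$ continues to mean the product in the usual order. With $A$ fixed, put
\[
\rk(i)=\#\{j\in A:j<i\},\qquad \varepsilon(X)=\prod_{i\in X}(-1)^{\rk(i)}\quad\text{for }X\subseteq A.
\]
Note that $\varepsilon(X\sd Y)=\varepsilon(X)\varepsilon(Y)$. A \emph{nesting} of a pairing consists of two pairs $\{a,d\},\{b,c\}$ with $a<b<c<d$.

\begin{lemma}\label{lem:signs}
Let $A\subseteq\N$ have size $2k$.
\begin{enumerate}
\item[(a)] If $A$ and $S\subseteq A$ are balanced, then $\theta_S\theta_{A\setminus S}=(-1)^{|S_\bullet|}\,\varepsilon(S\sd A_\bullet)\,\Theta_A$.
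\item[(b)] If $\pi$ is a planar pairing of $A$ and $L$ consists of the smaller element of each pair, then $\sign_{OE}(\pi)=\varepsilon(L)=(-1)^{\#\textup{nestings of }\pi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $X\subseteq A$, the $j$th element $i$ of $X$ is preceded by $\rk(i)-(j-1)$ elements of $A\setminus X$. Hence
\[
\theta_X\theta_{A\setminus X}=(-1)^{\binom{|X|}2}\varepsilon(X)\,\theta_A.
\]
Taking $X=A_\bullet$ and then reversing the $k$ white letters gives $\Theta_A=\varepsilon(A_\bullet)\theta_A$. Now take $X=S$, and note that $\binom{|S|}2\equiv|S|/2=|S_\bullet|\pmod2$.

(b) Relabel $A$ as $1,\dots,2k$. Repeatedly removing a pair of adjacent nodes shows that $\prod_{i\in L}\theta_i\theta_{\pi(i)}=\theta_A$. By definition, $\prod_{i\text{ odd}}\theta_i\theta_{\pi(i)}=\sign_{OE}(\pi)\theta_A$. The two products differ by a factor $-1$ for each even $i\in L$, which gives the first equality. For $i\in L$, the nodes before $i$ consist of whole pairs, together with one end of each pair that encloses $\{i,\pi(i)\}$. This gives the second.
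\end{proof}

Define $a,c\in\mathbb R^{\N}$ by $(a_i,c_i)=(-q_i,p_i)$ if $i$ is black and $(a_i,c_i)=(p_i,q_i)$ if $i$ is white.

\begin{lemma}\label{lem:product}
$\displaystyle f_G(a\theta)\,f_G(c\theta)=\sum_{A\subseteq\N}\Phi(A)\,\Theta_A$.
\end{lemma}

\begin{proof}
Only balanced sets contribute to either side, so fix a balanced $A$. The part of the left side that is a multiple of $\Theta_A$ is
\[
\sum_{S\subseteq A}Z^D(G-S)\,Z^D(G-(A\setminus S))\prod_{i\in S}a_i\prod_{j\in A\setminus S}c_j\ \theta_S\theta_{A\setminus S},
\]
and its terms vanish unless $S$ is balanced. With $U=S\sd A_\bullet$, the definition of $a$ and $c$ gives
\[
\prod_{i\in S}a_i\prod_{j\in A\setminus S}c_j=(-1)^{|S_\bullet|}\prod_{i\in U}p_i\prod_{j\in A\setminus U}q_j.
\]
By Lemmas~\ref{lem:signs}(a) and~\ref{lem:super}, the coefficient of $\Theta_A$ is therefore
\[
\sum_{\pi}Z^{DD}_\pi(G,A)\sum_U\varepsilon(U)\prod_{i\in U}p_i\prod_{j\in A\setminus U}q_j,
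\]
where $\pi$ runs over the planar pairings of $A$ and $U$ picks one element from each pair of $\pi$. The inner sum factors over the pairs. The two nodes of a pair have ranks of opposite parity, so it equals
\[
\prod_{\{i<j\}\in\pi}\bigl((-1)^{\rk(i)}p_iq_j+(-1)^{\rk(j)}p_jq_i\bigr)=\prod_{\{i<j\}\in\pi}(-1)^{\rk(i)}\br{ij}.
\]
This is $\sign_{OE}(\pi)\br\pi$ by Lemma~\ref{lem:signs}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Phi}]
By Lemmas~\ref{lem:dimer}, \ref{lem:closure} and~\ref{lem:product}, the element $\sum_A\Phi(A)\Theta_A$ is a matchgate. Apply Lemma~\ref{lem:identities} with the order $\prec$.
\end{proof}

\section{A recurrence for tripartite double-dimer configurations}\label{sec:three}

\subsection{Proof of Theorem~\ref{thm:signed}}

Since the RGB classes are circularly contiguous, we can cut $1,\dots,2n$ into four consecutive, possibly empty, intervals $I_1,I_2,I_3,I_4$ so that the classes are $I_1\cup I_4$, $I_2$ and $I_3$. Give the nodes of these four intervals the vectors
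\begin{equation}\label{eq:vectors}
(1,0),\qquad(1,1),\qquad(0,1),\qquad(-1,0),
\end{equation}
respectively. Then $\br{ij}$ is $0$ when $i$ and $j$ have the same RGB color and $1$ otherwise. So only the tripartite pairing contributes to $\Phi(A)$, and $\Phi(A)=\tZ(A)$ for every $A\subseteq\N$.

Apply Theorem~\ref{thm:Phi} with $P=\N-x$ and $Q=\N-ywv$. We have $P\sd Q=\{x\prec w\prec v\prec y\}$, so
\begin{multline*}
-\tZ(\N)\,\tZ(\N-xywv)+\tZ(\N-xw)\,\tZ(\N-yv)\\
-\tZ(\N-xv)\,\tZ(\N-yw)+\tZ(\N-xy)\,\tZ(\N-wv)=0.
\end{multline*}
The second term vanishes, because $\N-xw$ and $\N-yv$ cannot both be balanced. \qed

\subsection{Proof of Theorem~\ref{thm:positive}}

The statement does not depend on which node is numbered $1$, on the names of the RGB colors, or on which vertex class is called black. The identity is also unchanged when $(x,y,w,v)$ is rotated or reversed. Call green the RGB color that occurs twice among the four nodes. We may then assume that $1,\dots,2n$ lists the red, green and blue nodes in that order, that $x<y<w<v$ are red, green, green and blue, and that $x,w$ are black. In particular Theorem~\ref{thm:signed} applies.

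For a set $A\subseteq\N$ of size $2k$, let
\[
\alpha(A)=k-\#\{\text{blue nodes of }A\},\qquad\beta(A)=k-\#\{\text{red nodes of }A\}.
\]
If $\sigma_A$ exists, it has $\alpha(A)$ red-green pairs and $\beta(A)$ green-blue pairs. Two of its pairs fail to nest exactly when they lie side by side, which happens exactly when one is red-green and the other is green-blue. So Lemma~\ref{lem:signs}(b) gives
\[
\tZ(A)=(-1)^{\binom k2+\alpha(A)\beta(A)}Z^{DD}(A).
\]
This also holds, trivially, if $\sigma_A$ does not exist. With $\alpha=\alpha(\N)$ and $\beta=\beta(\N)$, the six sets in the recurrence have the following parameters.
\[
\begin{array}{c|cc|cc|cc}
A&\N&\N-xywv&\N-xy&\N-wv&\N-xv&\N-yw\\ \hline
k&n&n-2&n-1&n-1&n-1&n-1\\
\alpha(A)&\alpha&\alpha-1&\alpha-1&\alpha&\alpha&\alpha-1\\
\beta(A)&\beta&\beta-1&\beta&\beta-1&\beta&\beta-1
\end{array}
\]
Since $\binom n2+\binom{n-2}2$ is odd, the three products in Theorem~\ref{thm:signed} carry the signs $(-1)^{\alpha+\beta}$, $(-1)^{\alpha+\beta}$ and $-(-1)^{\alpha+\beta}$, respectively. Dividing by $(-1)^{\alpha+\beta}$ completes the proof. \qed

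\section{Formulas for pairing probabilities}\label{sec:four}

In this section we assume that $\N$ is balanced and that $Z^D(G)\ne0$. Let $b_1<\dots<b_n$ be the black nodes and $w_1<\dots<w_n$ the white nodes, and put
\[
Y_{i,j}=\frac{Z^D(G-ij)}{Z^D(G)},\qquad\widetilde{\Pr}(\sigma)=\frac{Z^{DD}_\sigma(G,\N)}{Z^D(G)^2}.
\]

\subsection{The determinant formula}

\begin{thm}\label{thm:det}
For arbitrary vectors $(p_i,q_i)$,
\begin{equation}\label{eq:det}
\sum_{\textup{planar }\sigma}\sign_{OE}(\sigma)\,\br\sigma\,\widetilde{\Pr}(\sigma)=\det\bigl[\br{b_iw_j}\,Y_{b_i,w_j}\bigr]_{i,j=1}^n.
\end{equation}
In particular, if the tripartite pairing $\sigma=\sigma_\N$ exists, then
\[
\widetilde{\Pr}(\sigma)=\sign_{OE}(\sigma)\det\bigl[1_{b_i,w_j\textup{ have different RGB colors}}\,Y_{b_i,w_j}\bigr]_{i,j=1}^n.
\]
\end{thm}

The second formula is \cite[Theorem 1.3.2]{Jenne}, which extends \cite[Theorem 6.1]{KW2}.

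\begin{proof}
Lemma~\ref{lem:super} gives $\Phi(\emptyset)=Z^D(G)^2$ and $\Phi(\{b,w\})=\br{bw}Y_{b,w}\Phi(\emptyset)$ for $b$ black and $w$ white. Apply Theorem~\ref{thm:Phi} with $P=\{b_1\}$ and $Q=\N-b_1$. The node $b_1$ is first in the order $\prec$, the node $w_j$ is in position $2n+1-j$, and the other black nodes contribute zero. After dividing by $\Phi(\emptyset)$ we get
\[
\Phi(\N)=\sum_{j=1}^n(-1)^{j+1}\br{b_1w_j}\,Y_{b_1,w_j}\,\Phi(\N-b_1w_j).
\]
This is the expansion of a determinant along its first row, so \eqref{eq:det} follows by induction on $n$. For the second formula, use the vectors \eqref{eq:vectors}.
\end{proof}

\subsection{General pairings}

Let $\cro(\rho)$ be the number of crossings of a pairing $\rho$ of $\N$. A \emph{black-white pairing} is one of the form $\rho=\{\{b_i,w_{\tau(i)}\}\}$ for a permutation $\tau$. For such a pairing, put $\sign_{BW}(\rho)=\sign(\tau)$ and $Y'_\rho=(-1)^{\cro(\rho)}\prod_iY_{b_i,w_{\tau(i)}}$.

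\begin{thm}[{Jenne \cite[Theorem 1.3.1]{Jenne}}]
Repeatedly applying the rule
\[
ac|bd|\textup{rest}\ \to\ -\,ab|cd|\textup{rest}\ -\ ad|bc|\textup{rest}\qquad(a<b<c<d)
\]
turns any pairing $\rho$ into an integer combination $\sum_\sigma\mathcal P_{\sigma,\rho}\,\sigma$ of planar pairings that does not depend on the choices made. For every planar pairing $\sigma$,
\[
\widetilde{\Pr}(\sigma)=\sum_{\textup{black-white }\rho}\sign_{OE}(\sigma)\,\sign_{BW}(\rho)\,\mathcal P_{\sigma,\rho}\,Y'_\rho.
\]
\end{thm}

\begin{proof}
Compare $ac|bd|\text{rest}$ with either pairing on the right of the rule. A pair in ``rest'' that crosses at most one of $ac$, $bd$ keeps its number of crossings, and a pair that crosses both loses zero or two. The crossing of $ac$ with $bd$ disappears. So $\cro$ drops by an odd number, and the process terminates.

Treat the $p_i$ and $q_i$ as indeterminates. The Pl\"ucker relation $\br{ac}\br{bd}=\br{ab}\br{cd}+\br{ad}\br{bc}$ now shows that the polynomials $(-1)^{\cro(\rho)}\br\rho$ satisfy the rule as an equality. Hence
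\[
(-1)^{\cro(\rho)}\br\rho=\sum_{\text{planar }\sigma}\mathcal P_{\sigma,\rho}\br\sigma.
\]
In the lexicographic order with $p_1>\dots>p_{2n}>q_1>\dots>q_{2n}$, the leading monomial of $\br\sigma$ is $\prod_{i\in L}p_i\prod_{j\notin L}q_j$, where $L$ consists of the smaller element of each pair. A planar pairing is determined by $L$, so the polynomials $\br\sigma$ with $\sigma$ planar are linearly independent. It follows that $\mathcal P_{\sigma,\rho}$ is well defined. Finally, the determinant in \eqref{eq:det} equals $\sum_\rho\sign_{BW}(\rho)(-1)^{\cro(\rho)}\br\rho\,Y'_\rho$, summed over black-white pairings. Comparing coefficients of $\br\sigma$ in \eqref{eq:det} gives the formula.
\end{proof}

\begin{thebibliography}{KW11}

\bibitem[BY25]{BY}
T.~Benko and B.~Young, \emph{Double boxes and double dimers}, S\'em. Lothar. Combin. \textbf{93B} (2025), Article 39; arXiv:2502.02980.

\bibitem[Bra08]{Bravyi}
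S.~Bravyi, \emph{Contraction of matchgate tensor networks on non-planar graphs}, arXiv:0801.2989.

\bibitem[CG14]{CG}
J.-Y.~Cai and A.~Gorenstein, \emph{Matchgates revisited}, Theory Comput. \textbf{10} (2014); arXiv:1303.6729.

\bibitem[FLL19]{FLL}
C.~Fraser, T.~Lam and I.~Le, \emph{From dimers to webs}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1705.09424.

\bibitem[Ful10]{Fulmek}
M.~Fulmek, \emph{Graphical condensation, overlapping Pfaffians and superpositions of matchings}, Electron. J. Combin. \textbf{17} (2010); arXiv:0906.4236.

\bibitem[Jen21]{Jenne}
H.~Jenne, \emph{Combinatorics of the double-dimer model}, Adv. Math. \textbf{392} (2021). Theorem numbers refer to the arXiv version, first posted in November 2019.

\bibitem[JWY21]{JWY}
H.~Jenne, G.~Webb and B.~Young, \emph{Double-dimer condensation and the PT-DT correspondence}, arXiv:2109.11773.

\bibitem[Ken14]{Kenyon}
R.~Kenyon, \emph{Conformal invariance of loops in the double-dimer model}, Comm. Math. Phys. \textbf{326} (2014); arXiv:1105.4158.

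\bibitem[KW09]{KW2}
R.~Kenyon and D.~Wilson, \emph{Combinatorics of tripartite boundary connections for trees and dimers}, Electron. J. Combin. \textbf{16} (2009); arXiv:0811.1766.

\bibitem[KW11]{KW1}
R.~Kenyon and D.~Wilson, \emph{Boundary partitions in trees and dimers}, Trans. Amer. Math. Soc. \textbf{363} (2011); arXiv:math/0608422.

\bibitem[Kuo04]{Kuo}
E.~Kuo, \emph{Applications of graphical condensation for enumerating matchings and tilings}, Theoret. Comput. Sci. \textbf{319} (2004), 29--57.

\bibitem[Lam15]{Lam}
T.~Lam, \emph{Dimers, webs, and positroids}, J. Lond. Math. Soc. \textbf{92} (2015); arXiv:1404.3317.

\bibitem[RS05]{RS}
B.~Rhoades and M.~Skandera, \emph{Temperley--Lieb immanants}, Ann. Comb. \textbf{9} (2005), 451--494.

\bibitem[Val02]{Valiant}
L.~Valiant, \emph{Expressiveness of matchgates}, Theoret. Comput. Sci. \textbf{289} (2002), 457--471.

\end{thebibliography}

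\end{document}
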